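\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pt}[1]{\langle #1 \rangle}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Nets of conics in $\PG(2,q)$: the complete classification}
\author{Claude}
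\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all nets of conics in $\PG(2,q)$ up to projectivity, for every prime power $q$. Equivalently, we determine all orbits of $\PGL(3,q)$ on the planes of $\PG(5,q)$. The number of orbits is $3q+23$ if $q\equiv1\pmod 4$, $3q+21$ if $q\equiv 3\pmod 4$, and $3q+22$ if $q$ is even. For each orbit we give one representative and the order of its stabiliser. This extends the classifications of nets containing a repeated line or a rational base point, due to Lavrauw, Popiel and Sheekey and to Alnajjarine and Lavrauw, and settles a problem taken up by Wilson in 1914 and Campbell in 1928.
\end{abstract}

\maketitle

\section{Introduction}

The conics of a projective plane over a field are the points of a five-dimensional projective space, whose lines and planes are the \emph{pencils} and \emph{nets} of conics. It is a classical problem to list these linear systems up to a change of coordinates. For nets over $\mathbb{C}$ and $\mathbb{R}$ this was done by Wall~\cite{Wall}; see \cite{AEI} for another treatment and for the history of the subject.

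Over a finite field $\bF_q$, the problem amounts to finding the orbits on subspaces of $\PG(5,q)$ of a group $K\cong\PGL(3,q)$ preserving the quadric Veronesean. The orbits on points, lines, solids and hyperplanes are known for all $q$; see \cite{LP,ALP}. The planes, which correspond to nets, were studied by Wilson~\cite{Wilson} for $q$ odd and by Campbell~\cite{Campbell} for $q$ even, but neither arrived at a list of orbits. Lavrauw, Popiel and Sheekey~\cite{LPS} proved that for $q$ odd there are $15$ orbits of planes containing a rational point of the Veronesean, and they computed the stabilisers in \cite{LPS2}. For $q$ even, Alnajjarine and Lavrauw showed that there are again $15$ such orbits~\cite{AL1}, and that there are $18$ orbits of nets containing a repeated line~\cite{AL2}. The classification of the remaining planes is posed as an open problem in~\cite{AL1}.

We solve this problem in every characteristic. Put
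\[
\chi(q)=\begin{cases} \phantom{-}1 & \text{if } q\equiv 1 \pmod 4,\\ -1 & \text{if } q\equiv 3\pmod 4,\\ \phantom{-}0&\text{if $q$ is even,}\end{cases}
\]
and write $\delta(\cN)$ for the plane corresponding to a net $\cN$ (see Section~\ref{ss:nets}).

\begin{theorem}\label{mainthm}
For every prime power $q$, the group $K\cong\PGL(3,q)$ has exactly
\[
3q+22+\chi(q)
\]
orbits on the planes of $\PG(5,q)$. As $\cN$ runs through the nets in Tables~\ref{table:base}, \ref{table:repeated} and~\ref{table:regular}, the planes $\delta(\cN)$ represent each orbit exactly once. The orders of the stabilisers are as stated in these tables.
\end{theorem}

Following \cite{LPS}, we say that a net has \emph{rank one} if one of its conics over $\bF_q$ is a repeated line, \emph{rank three} if all of its conics over $\bF_q$ are non-singular, and \emph{rank two} otherwise.

\begin{cor}\label{maincor}
There are $3q+22+\chi(q)$ projective equivalence classes of nets of conics in $\PG(2,q)$. The numbers of classes of rank one, two and three are $15$, $3q+5+\chi(q)$ and $2$ if $q$ is odd, and $18$, $3q+3$ and $1$ if $q$ is even.
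\end{cor}

All but $26$ of the orbits ($25$ in characteristic $3$) consist of nets having neither a base point nor a repeated line over the algebraic closure. We call these nets \emph{regular}. None of them is covered by \cite{LPS,AL1,AL2}, and their classification is the main new part of the theorem. Our tool is the Cayleyan, the cubic curve formed by the lines that are components of conics of the net. This curve, and the link between nets and cubics with a point of order two, are classical over $\mathbb{C}$; see \cite[Chapter~3]{Dolgachev} and \cite{Wall}. Bhargava and Ho~\cite[Section~5.2]{BH} give a version of the link over non-closed fields, and Glynn~\cite{Glynn} relates nets to cubics in characteristic two. We prove the version that we need in all characteristics. We then use the action of the Frobenius map on the inflexions, a standard device in the study of cubic curves over non-closed fields; compare \cite[Chapter~11]{Hirschfeld} and \cite{RT,Schoof}. The proof does not rely on any earlier classification of nets.

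Section~\ref{sec:prelims} fixes notation and collects facts about cubic curves. In Section~\ref{sec:rational} we recover the $15$ orbits of \cite{LPS,AL1} by a short argument that treats all $q$ together. Section~\ref{sec:nonrational} deals with nets whose base points are not rational. Section~\ref{sec:repeated} deals with nets having a repeated line but no base point; for $q$ even these orbits were first found in \cite{AL2}. The Cayleyan is studied in Section~\ref{sec:cayleyan}. The regular nets are classified in Sections~\ref{sec:flex} and~\ref{sec:noflex}, according to whether or not the Cayleyan has a rational inflexion. In Section~\ref{sec:final} we return to Wilson's division by rank, prove Corollary~\ref{maincor}, and count the nets up to collineations.

\begin{table}[!t]
\small
\begin{tabular}{llll}
\toprule
Net & Generators & Order of stabiliser & Conditions\\
\midrule
$\cN_1$ & $x^2,\ xy,\ xz$ & $q^3(q-1)(q^2-1)$ &\\
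$\cN_2$ & $xy,\ xz,\ yz$ & $6(q-1)^2$ &\\
$\cN_3$ & $x^2,\ xz,\ yz$ & $q(q-1)^2$ &\\
$\cN_4$ & $x^2,\ xz+xy,\ yz$ & $2q(q-1)$ &\\
$\cN_5$ & $xy,\ xz+y^2,\ yz$ & $2(q-1)$ &\\
$\cN_6$ & $h,\ xz,\ yz$ & $2(q^2-1)$ &\\
$\cN_7$ & $x^2,\ xy,\ y^2$ & $q^3(q-1)(q^2-1)$ &\\
$\cN_8$ & $x^2,\ y^2,\ xz$ & $q(q-1)^2$ & $q$ odd\\
 & & $q^2(q-1)^2$ & $q$ even\\
$\cN_9$ & $xy,\ y^2+x^2,\ xz$ & $\gcd(2,q-1)\,q(q-1)$ &\\
$\cN_{10}$ & $xy,\ y^2+\varepsilon x^2,\ xz$ & $2q(q-1)$ & $q$ odd\\
 & $x^2,\ y^2+xy,\ xz$ & $q^2(q-1)$ & $q$ even\\
$\cN_{11}$ & $x^2,\ xz+xy+y^2,\ yz$ & $q-1$ & $q\not\equiv0\pmod 3$\\
 & & $q$ & $q\equiv0\pmod 3$\\
$\cN_{12}$ & $xy,\ xz+y^2,\ yz-x^2$ & $2\gcd(3,q-1)$ &\\
$\cN_{13}$ & $h,\ xz+y^2,\ yz$ & $2\gcd(3,q+1)$ &\\
$\cN_{14}$ & $xy,\ xz+y^2,\ yz-\varepsilon x^2$ & $3$ & $q\equiv1\pmod 3$\\
 & $h,\ xz+xy,\ yz$ & $3$ & $q\equiv2\pmod 3$\\
 & $x^2,\ xz+y^2,\ yz$ & $q(q-1)$ & $q\equiv0\pmod 3$\\
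$\cN_{15}$ & $x^2,\ xy,\ xz+y^2$ & $q^3(q-1)$ &\\
\midrule
$\cN_{16}$ & $h+z^2,\ xz,\ yz$ & $2(q+1)$ &\\
$\cN_{17}$ & $h,\ xz,\ z^2$ & $2q(q-1)$ &\\
$\cN_{18}$ & $X_1X_2,\ X_2X_0,\ X_0X_1$ & $3(q^2+q+1)$ &\\
\bottomrule
\end{tabular}
\medskip
\caption{The $18$ orbits of nets with a base point. See Section~\ref{ss:notation} for the notation used in all three tables.}
\label{table:base}
\end{table}

\begin{table}[!t]
\small
\begin{tabular}{llll}
\toprule
Net & Generators & Order of stabiliser & Conditions\\
\midrule
\multicolumn{4}{l}{\emph{$q$ odd}}\\
$\cN_2^*$ & $x^2,\ y^2,\ z^2$ & $6(q-1)^2$ &\\
$\cN_5^*$ & $x^2,\ y^2-2xz,\ z^2$ & $2(q-1)$ &\\
$\cN_6^*$ & $h_1,\ h_2,\ z^2$ & $2(q^2-1)$ &\\
$\cN_{12}^*$ & $x^2+2yz,\ y^2-2xz,\ z^2$ & $2\gcd(3,q-1)$ &\\
$\cN_{13}^*$ & $h_1,\ h_2-2xz,\ z^2$ & $2\gcd(3,q+1)$ &\\
$\cN_{14}^*$ & $x^2+2\varepsilon yz,\ y^2-2xz,\ z^2$ & $3$ & $q\equiv1\pmod3$\\
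 & $h_1-2xz,\ h_2,\ z^2$ & $3$ & $q\equiv2\pmod3$\\
$\cN_{16}^*$ & $h_1,\ h_2,\ x^2-z^2$ & $2(q+1)$ &\\
$\cN_{18}^*$ & $X_0^2,\ X_1^2,\ X_2^2$ & $3(q^2+q+1)$ &\\
\midrule
\multicolumn{4}{l}{\emph{$q$ even}}\\
$\cM_1$ & $x^2,\ y^2,\ z^2$ & $q^3(q^2-1)(q^3-1)$ &\\
$\cM_2$ & $x^2+yz,\ y^2,\ z^2$ & $q^3(q^2-1)$ &\\
$\cM_3$ & $x^2+xz,\ y^2,\ z^2$ & $q^2(q-1)$ &\\
$\cM_4$ & $x^2+xz,\ y^2+yz,\ z^2$ & $6q^2$ &\\
$\cM_5$ & $x^2+xz,\ y^2+\varepsilon xz+syz,\ z^2$ & $2q^2$ &\\
$\cM_6$ & $x^2+d_1xz+yz,\ y^2+d_3xz+d_2yz,\ z^2$ & $3q^2$ &\\
$\cM_7$ & $x^2+xz,\ y^2+xy,\ z^2$ & $q$ &\\
$\cM_8$ & $x^2+yz,\ y^2+xy,\ z^2$ & $1$ &\\
\bottomrule
\end{tabular}
\medskip
\caption{The orbits of nets with a repeated line and no base point. There are eight, except in characteristic $3$, where $\cN_{14}^*$ is absent.}
\label{table:repeated}
\end{table}

\begin{table}[!t]
\small
\begin{tabular}{llll}
\toprule
Net & Generators & Order of stabiliser & Conditions\\
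\midrule
$\cW(a,b)$ & $yz,\ xz-by^2,\ z^2-axz+bx^2$ & $w\,|E_{a,b}(\bF_q)[3]|$ & $q$ odd, $(*)$\\
 & $yz,\ xz+by^2,\ z^2+axz+bx^2+bxy$ & $2\,|E_{a,b}(\bF_q)[3]|$ & $q$ even, $(**)$\\
\addlinespace[3pt]
$\cH(n)$ & $X_i^2-\tau^{q^i}X_{i+1}X_{i+2}\quad(i=0,1,2)$ & $3$ & $n$ not special\\
 & $x^2-yz,\ y^2-\varepsilon xz,\ z^2-\varepsilon^{-1}nxy$ & $9$ & $n$ special\\
\bottomrule
\end{tabular}
\medskip
\caption{The orbits of regular nets. In $(*)$, either $a\in\{1,\varepsilon\}$ and $b\in\bF_q\setminus\{0,a^2/4\}$, or $a=0$ and $b=\varepsilon^j$ with $0\le j<\gcd(4,q-1)$. In $(**)$, $a\in\{0,\eta\}$ and $b\in\bF_q^*$. The curve $E_{a,b}$ is given by \eqref{eq:E}; $w=4$ if $a=0$ and $q\equiv1\pmod4$, and $w=2$ otherwise. The parameter $n$ ranges over $\bF_q\setminus\{0,1,-8\}$, and is called \emph{special} if $q\equiv1\pmod3$ and $n$ is a cube in $\bF_q$. For each non-special $n$, one element $\tau\in\bF_{q^3}$ of norm $n$ is chosen arbitrarily.}
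\label{table:regular}
\end{table}

\section{Preliminaries}\label{sec:prelims}

Throughout, $q$ is a power of a prime $p$, $k$ is an algebraic closure of $\bF_q$, and $F$ is the Frobenius map $a\mapsto a^q$, applied to coordinates and coefficients. \emph{Rational} means defined over $\bF_q$. We write $G=\PGL(3,q)$.

\subsection{Nets of conics and planes of $\PG(5,q)$}\label{ss:nets}
Let $S_d$ be the space of forms of degree $d$ in $x,y,z$ over $\bF_q$, and let $B_d\subset S_d$ consist of the forms in $x,y$ only. A bar denotes extension of scalars to $k$. A \emph{net} is a three-dimensional subspace $\cN$ of $S_2$. The group $G$ acts on nets by linear substitution, and nets in the same orbit are \emph{equivalent}.

A \emph{base point} of $\cN$ is a point of $\PG(2,k)$ at which every form in $\cN$ vanishes. A \emph{repeated line} of $\cN$ is a non-zero element $\ell^2\in\overline\cN$ with $\ell\in\overline S_1$. Neither is assumed to be rational. The net is \emph{regular} if it has no base point and no repeated line.

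Regard the points of $\PG(5,q)$ as non-zero symmetric $3\times3$ matrices $M=(m_{ij})$ up to scalars. The Veronesean $\cV$ is the variety of matrices $vv^T$, and $K$ is the group induced by the maps $M\mapsto AMA^T$ with $A\in\GL(3,q)$. Writing $(x_1,x_2,x_3)=(x,y,z)$, a form $f=\sum_{i\le j}a_{ij}x_ix_j$ determines the hyperplane $\sum_{i\le j}a_{ij}m_{ij}=0$, which contains $vv^T$ exactly when $f(v)=0$. Let $\delta(\cN)$ be the plane common to the hyperplanes determined by $\cN$. Then $\delta$ induces a bijection from $G$-orbits of nets to $K$-orbits of planes, preserving the orders of stabilisers. The base points of $\cN$ correspond to the points of $\delta(\cN)\cap\cV$ over $k$. We may therefore work with nets.

\subsection{Notation}\label{ss:notation}
Fix a primitive element $\theta$ of $\bF_{q^2}$, and put $s=\theta+\theta^q$ and $\varepsilon=\theta^{q+1}$. Then $\varepsilon$ is a primitive element of $\bF_q$. Let
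\[
h=(x-\theta y)(x-\theta^qy)=x^2-sxy+\varepsilon y^2,\qquad h_1=sx^2+2xy,\qquad h_2=y^2-\varepsilon x^2.
\]
The stabiliser of $\pt h$ in $\GL(2,q)$ has order $2(q^2-1)$. It consists of the maps taking the vector $(\theta,1)$ to $\lambda(\theta,1)$ or to $\lambda(\theta^q,1)$, where $\lambda\in\bF_{q^2}^*$, and such a map multiplies $h$ by $\lambda^{q+1}$. For $q$ even, fix $\eta\in\bF_q$ of absolute trace $1$.

Fix $\xi\in\bF_{q^3}\setminus\bF_q$, with minimal polynomial $t^3+d_1t^2+d_2t+d_3$, and put
\[
X_i=x+\xi^{q^i}y+\xi^{2q^i}z\qquad(i\in\mathbb{Z}/3\mathbb{Z}).
\]
When a net is specified by three conjugate forms over $\bF_{q^3}$, we mean the space of rational forms in their span.

Call a triangle \emph{cyclic} if $F$ permutes its sides cyclically, and \emph{split} if its sides are rational. A linear form over $\bF_{q^3}$ defines a side of a cyclic triangle precisely when its coefficients form a basis of $\bF_{q^3}$ over $\bF_q$. Hence $G$ is transitive on cyclic triangles. If we identify $\bF_q^3$ with $\bF_{q^3}$ by means of $X_0$, then the stabiliser of the triangle $X_0X_1X_2=0$ is induced by the maps $v\mapsto\lambda v^{q^j}$, and has order $3(q^2+q+1)$.

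\subsection{Properties of non-singular plane cubics}\label{ss:cubics}
We use the following standard facts about a non-singular cubic $C$ over $k$; see \cite[Chapter~III and Appendix~A]{Silverman} and \cite[Chapter~11]{Hirschfeld}.

\begin{enumerate}
\item[(E1)] $C$ has an inflexion. With an inflexion as origin, $C$ is an elliptic curve whose inflexions are its $3$-torsion points. If $p\ne3$ there are nine, and with the lines joining them they form an affine plane $\AG(2,3)$. If $p=3$ there is one, or there are three on a line.
\item[(E2)] An isomorphism between non-singular plane cubics that takes some inflexion to an inflexion is induced by a unique projectivity, which is rational if the isomorphism is.
\item[(E3)] The automorphisms of $C$ without fixed points are the non-trivial translations. Thus the fixed-point-free involutions are the translations by points of order two. There are three if $p$ is odd, and at most one if $p=2$.
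\end{enumerate}

Put $e=0$ if $p$ is odd and $e=1$ if $p=2$, and let
\begin{equation}\label{eq:E}
E_{a,b}:\quad Y^2+eXY=X^3+aX^2+bX .
\end{equation}
Over $L=\bF_q$ or $L=k$, every pair $(E,T)$ consisting of an elliptic curve and a point of order two is isomorphic to some pair $(E_{a,b},(0,0))$. (For $p=2$, replace $Y$ by $Y+b$ in the usual normal form $Y^2+XY=X^3+aX^2+b^2$ of an ordinary curve.) Moreover:
\begin{enumerate}
\item[(E4)] If $p$ is odd, then $E_{a,b}$ is non-singular if and only if $b(a^2-4b)\neq0$. The isomorphisms of pairs are the maps $(X,Y)\mapsto(u^2X,u^3Y)$ with $u\in L^*$, which take $(a,b)$ to $(u^2a,u^4b)$.
\item[(E5)] If $p=2$, then $E_{a,b}$ is non-singular if and only if $b\ne0$. The element $b$ and the class of $a$ modulo $\{u^2+u:u\in L\}$ are complete invariants, and the only automorphisms fixing the origin are $\pm1$.
\end{enumerate}
In particular, $\operatorname{Aut}(E,T)$ is cyclic of order $2$ or $4$, and its involution is $-1$.

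We say that $C$ is in \emph{Hesse form} with respect to a triangle $u_0u_1u_2=0$ if it has an equation
\begin{equation}\label{eq:hesse}
a_0u_0^3+a_1u_1^3+a_2u_2^3+bu_0u_1u_2=0.
\end{equation}
Taking partial derivatives shows, in every characteristic, that \eqref{eq:hesse} is non-singular if and only if $a(b^3+27a)\neq0$, where $a=a_0a_1a_2$. The next lemma is classical, but we include a proof to cover the small characteristics.

\begin{lemma}\label{lem:triangles}
If $p\neq3$, then $C$ is in Hesse form with respect to exactly four triangles, namely those formed by the parallel classes of the affine plane of inflexions. If $p=3$, then there is such a triangle if and only if $C$ has three inflexions. It is then unique, and its sides are the inflexional tangents.
\end{lemma}

\begin{proof}
Let $p\ne3$. Scale \eqref{eq:hesse} so that all $a_i=1$. On the line $3(u_1+u_2)=bu_0$ the equation reduces to $(1+b^3/27)u_0^3=0$, so $(0,1,-1)$ is an inflexion. By symmetry, all nine points of $C$ on the sides are inflexions, and the sides form a parallel class.

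Conversely, a parallel class consists of the lines carrying the cosets of a subgroup $\pt Q$ of order $3$. Translation by $Q$ is a projectivity of order $3$. It has no fixed point on $C$, and therefore no line of fixed points. So it is $\operatorname{diag}(1,\omega,\omega^2)$ in suitable coordinates, where $\omega$ is a primitive cube root of unity. The three lines of the class are invariant, so they are the coordinate lines. The equation of $C$ is an eigenvector of the projectivity, and it involves $u_0^3$ because $C$ misses the vertices. Hence it has the form \eqref{eq:hesse}.

Let $p=3$. Each coordinate line meets \eqref{eq:hesse} in a single point, so the sides are three distinct inflexional tangents. Conversely, suppose that $C$ has three inflexions, on the line $v=0$, with tangents $u_i=0$. The function $u_0u_1u_2/v^3$ has no zeros or poles on $C$, so after scaling $C$ has equation $u_0u_1u_2=v^3$. If the $u_i$ are independent, this is of the form \eqref{eq:hesse}. If not, then $u_0u_1u_2$ is a binary cubic $g(u_0,u_1)$. Euler's relation $u_0\,\partial g/\partial u_0+u_1\,\partial g/\partial u_1=0$ shows that the two derivatives have a common linear factor, whose zeros on $C$ are singular points. This is a contradiction.
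\end{proof}

\section{Planes meeting $\cV$ in a rational point}\label{sec:rational}

\begin{prop}\label{prop:rational}
The nets with a rational base point form $15$ orbits, represented by $\cN_1,\dots,\cN_{15}$, with stabilisers of the orders given in Table~\ref{table:base}.
\end{prop}

\begin{proof}
We first classify pairs $(\cN,P)$, where $P$ is a rational base point of $\cN$. Take $P=(0,0,1)$. Its stabiliser $G_P$ is the semidirect product of the group of substitutions $z\mapsto z+l$, $l\in B_1$, with the group $\GL(2,q)$ acting on $x,y$. Every form in $\cN$ can be written as $zm+f$ with $m\in B_1$ and $f\in B_2$. Let $r$ be the dimension of the space of forms $m$ that occur. We write $\AGL(1,q)$ for the stabiliser of $\pt x$ in $\PGL(2,q)$, acting by $x\mapsto x$, $y\mapsto\beta y+\gamma x$.

\medskip
\textbf{(a)} If $r=0$, then $\cN=B_2=\cN_7$, with stabiliser $G_P$.

\medskip
\textbf{(b)} If $r=1$, we may take $\cN=\pt{xz+f}+U$, where $U=\cN\cap B_2$ has dimension two. The substitution $z\mapsto z+l$ adds $xl$ to $f$.

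Suppose that $U=xB_1$. Then we may take $f=0$ or $f=y^2$, and obtain $\cN_1$ or $\cN_{15}$. The stabiliser of $\cN_1$ is that of its line of base points. The stabiliser of $\cN_{15}$ consists of the $q^3(q-1)$ substitutions $(x,y,z)\mapsto(\beta^2x,\beta y+\gamma x,z+l)$.

Suppose that $U\ne xB_1$. Then $U+xB_1=B_2$, so we may take $f=0$, and exactly $q$ forms $l$ satisfy $xl\in U$. Hence the orbits of pairs correspond to the $\AGL(1,q)$-orbits of such spaces $U$. If $U$ has a stabiliser of order $t$, then the pair has a stabiliser of order $q(q-1)t$.
\begin{itemize}
\item If $x^2\in U$, then $U=\pt{x^2,y^2+bxy}$, and the action is $b\mapsto(b+2\gamma)/\beta$. For $q$ odd we obtain $\cN_8$, with $t=q-1$. For $q$ even we obtain $\cN_8$ and $\cN_{10}$, with $t=q(q-1)$ and $t=q$.
\item If $x^2\notin U$, we may assume that $U\cap xB_1=\pt{xy}$. Then $U=\pt{xy,y^2+bx^2}$, and the remaining substitutions act by $b\mapsto b/\beta^2$. The values $b\neq0$ give $\cN_9$ and, for $q$ odd, $\cN_{10}$, with $t=\gcd(2,q-1)$. The value $b=0$ gives $\pt{xy,y^2,xz}$, which is $\cN_3$ with the variables permuted.
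\end{itemize}

\medskip
\textbf{(c)} If $r=2$, then $\cN=\pt{g,\,xz+f_1,\,yz+f_2}$ with $g,f_1,f_2\in B_2$ and $g\ne0$. Put
\[
c=yf_1-xf_2\in B_3/gB_1 .
\]
The base points other than $P$ correspond to the common zeros of $g$ and $c$ in $\PG(1,k)$. The map $(f_1,f_2)\mapsto yf_1-xf_2$ is onto $B_3$, has kernel $\{(xl,yl):l\in B_1\}$, and takes $\pt g\times\pt g$ bijectively to $gB_1$. So the substitutions $z\mapsto z+l$ act freely on these nets, and their orbits correspond to the pairs $(\pt g,c)$.

A substitution $A\in\GL(2,q)$ takes $(\pt g,c)$ to $(\pt{g\circ A},(c\circ A)/\det A)$. In particular, a scalar $\mu$ multiplies $c$ by $\mu$. It therefore suffices to classify the pairs $(\pt g,\pt c)$ under $\PGL(2,q)$. If such a pair has a stabiliser of order $t$, then the stabiliser of $(\cN,P)$ has order $t$ when $c\ne0$, and $(q-1)t$ when $c=0$. We may assume that $g$ is $xy$, $h$ or $x^2$.

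\smallskip
\textbf{(c-i)} Let $g=xy$ and $c=ay^3+bx^3$. The stabiliser of $\pt g$ has order $2(q-1)$. The case $c=0$ gives $\cN_2$. If exactly one of $a,b$ vanishes, we obtain $\cN_5$, with $t=q-1$. If $ab\ne0$, the group acts on $b/a\in\bF_q^*$ by inversion and multiplication by cubes. The cubes form one orbit, giving $\cN_{12}$ with $t=2\gcd(3,q-1)$. If $q\equiv1\pmod3$, the non-cubes form a second orbit, giving $\cN_{14}$ with $t=3$.

\smallskip
\textbf{(c-ii)} Let $g=h$. The stabiliser of $\pt g$ has order $2(q+1)$, and $c=0$ gives $\cN_6$. The map $c\mapsto c(\theta,1)$ identifies the non-zero $\pt c$ with the elements of the cyclic group $\bF_{q^2}^*/\bF_q^*$. By Section~\ref{ss:notation}, the action is again by inversion and multiplication by cubes. So we obtain $\cN_{13}$ from $c=y^3$, with $t=2\gcd(3,q+1)$. If $q\equiv2\pmod3$, we also obtain $\cN_{14}$ from $c=xy^2$, with $t=3$.

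\smallskip
\textbf{(c-iii)} Let $g=x^2$ and $c=ay^3+bxy^2$. The group $\AGL(1,q)$ acts, up to scalars, by $(a,b)\mapsto(a\beta,b+3a\gamma)$. If $a=0$, then $t=q(q-1)$, and we obtain $\cN_3$ or $\cN_4$ according as $b=0$ or $b\ne0$. If $a\neq0$ and $p\ne3$, there is one orbit, giving $\cN_{11}$ with $t=q-1$. If $a\ne0$ and $p=3$, then $b\ne0$ gives $\cN_{11}$ with $t=q$, and $b=0$ gives $\cN_{14}$ with $t=q(q-1)$.

\medskip
The pairs found above are pairwise inequivalent, and it remains to forget $P$. Only $\cN_1,\dots,\cN_5$ have more than one rational base point. The stabiliser of $\cN_1$ is transitive on its rational base points. Permutations of the variables act transitively on the three base points of $\cN_2$, on the two of $\cN_4$, and on the two of $\cN_5$. In these three cases the stabiliser of the pair has index $3$, $2$ and $2$ in that of the net. The two base points of $\cN_3$ have $r=1$ and $r=2$, which accounts for its two appearances. Hence there are no further coincidences, and the stabilisers have the stated orders.
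\end{proof}

\section{Planes meeting $\cV$ only in non-rational points}\label{sec:nonrational}

\begin{prop}\label{prop:nonrational}
The nets having a base point but no rational base point form three orbits, represented by $\cN_{16}$, $\cN_{17}$ and $\cN_{18}$, with stabilisers of the orders given in Table~\ref{table:base}.
\end{prop}

\begin{proof}
Let $Z$ be the set of base points of such a net $\cN$. If three points of $Z$ lie on a line $\ell=0$, then $\overline\cN=\ell\overline S_1$, so $Z$ is a rational line, which is impossible. Four points with no three collinear lie on only a pencil of conics. Hence $Z$ is a single $F$-orbit, consisting of two points or of three non-collinear points. In the latter case $\cN$ consists of all conics through the vertices of a cyclic triangle. It is then equivalent to $\cN_{18}$, and its stabiliser is that of the triangle.

In the former case we may take $Z=\{(\theta,1,0),(\theta^q,1,0)\}$. The group $G_Z$ has order $2q^2(q^2-1)$, and its orbits on rational points are the line $z=0$ and its complement. We have $\cN\subset\pt h+zS_1$ and $\cN\ne zS_1$. So $\cN\cap zS_1=zL$, where $L$ is the space of linear forms vanishing at some rational point $Q$.

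If $Q$ is not on $z=0$, take $Q=(0,0,1)$. Then $\cN=\pt{h+az^2,xz,yz}$, with $a\ne0$ because $Q\notin Z$. The group $G_{Z,Q}$ has order $2(q^2-1)$ and multiplies $h$ by arbitrary non-zero scalars, so it is transitive on these $q-1$ nets. This gives $\cN_{16}$.

If $Q$ is on $z=0$, take $Q=(0,1,0)$. Then $\cN=\pt{h+ayz,xz,z^2}$ with $a\in\bF_q$. The substitution $x\mapsto x+\alpha z$, $y\mapsto y+\beta z$ adds $2\varepsilon\beta-s\alpha$ to $a$, and $s\ne0$ when $q$ is even. So the group $G_{Z,Q}$, of order $2q^2(q-1)$, is transitive on these $q$ nets. This gives $\cN_{17}$.
\end{proof}

\section{Planes disjoint from $\cV$ whose nets have a repeated line}\label{sec:repeated}

\begin{prop}\label{prop:repeated}
The nets with a repeated line and no base point form eight orbits if $p\ne3$, and seven if $p=3$. Representatives and orders of stabilisers are as in Table~\ref{table:repeated}.
\end{prop}

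\begin{proof}[Proof for $q$ odd]
Identify quadratic forms with symmetric matrices, and let $\cN^\perp$ be the orthogonal complement of $\cN$ for the pairing $\operatorname{tr}(MM')$. This is the plane $\delta(\cN)$ read as a net. Transforming $\cN$ by $A$ transforms $\cN^\perp$ by $(A^T)^{-1}$, so $\perp$ permutes the orbits and preserves the orders of stabilisers. The pairing of $f$ with $(ax+by+cz)^2$ is $f(a,b,c)$, so $\perp$ exchanges base points and repeated lines. The required orbits are thus those of $\cN_i^\perp$, where $\cN_i$ runs through the nets of Table~\ref{table:base} without a repeated line.

The net $\cN_{17}$ has a repeated line. So does each net in cases (a) and (b) of Section~\ref{sec:rational}, since every pencil of binary quadratic forms contains a square over $k$. In case (c), a repeated line must pass through $P$, and hence be a multiple of $g$. So there is one in case (c-iii), and none in cases (c-i) and (c-ii). Finally, $\cN_{16}$ and $\cN_{18}$ are equivalent over $k$ to $\cN_5$ and $\cN_2$, so they have none. This leaves $i\in\{2,5,6,12,13,16,18\}$, together with $i=14$ if $p\neq3$.

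For $i\ne18$, solving three linear equations gives $\cN_i^\perp=\cN_i^*$. The net $\cN_{18}^\perp$ is spanned by the squares of the sides of a cyclic triangle, so it is equivalent to $\cN_{18}^*$.
\end{proof}

\begin{proof}[Proof for $q$ even]
The squares of linear forms make up the space $\pt{x^2,y^2,z^2}$, over $\bF_q$ as well as over $k$. Let $d\ge1$ be the dimension of its intersection with $\cN$. If $d=3$, then $\cN=\cM_1$, with stabiliser $G$.

If $d=2$, we may assume that $y^2,z^2\in\cN$. Since $(1,0,0)$ is not a base point, a third generator is $x^2+xl+ayz$ with $l\in\pt{y,z}$ and $(l,a)\ne(0,0)$. The stabiliser of $\pt{y^2,z^2}$ has order $q^3(q-1)(q^2-1)$. The $q-1$ nets with $l=0$ form one orbit under this group. If $l\ne0$, we can arrange that $l=z$, and then remove $a$ by $x\mapsto x+ay$. So the other $q(q^2-1)$ nets form a second orbit. This gives $\cM_2$ and $\cM_3$.

Let $d=1$ and $z^2\in\cN$. The stabiliser of $\pt{z^2}$ is the semidirect product of the group of elations $x\mapsto x+\alpha z$, $y\mapsto y+\beta z$ with $\GL(2,q)$. Setting $z=0$ in $\cN$ gives a two-dimensional space $U\subset B_2$ without a common zero.

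\smallskip
\textbf{(i)} Suppose that $U=\pt{x^2,y^2}$. Then $\cN=\pt{z^2}+\{m^2+z\varphi(m):m\in B_1\}$, where $\varphi:B_1\to B_1$ is additive and $\varphi(\lambda m)=\lambda^2\varphi(m)$. The condition $d=1$ says that $\varphi$ is bijective. The $q^2$ elations fix $\cN$, and $\GL(2,q)$ acts on $\varphi$ by conjugation. Write $\varphi(x)=c_1x+c_0y$ and $\varphi(y)=c_3x+c_2y$. For $m=ux+vy$ we have
\[
\kappa(m):=\det(m,\varphi(m))=c_0u^3+c_1u^2v+c_2uv^2+c_3v^3 .
\]
This cubic form has discriminant $(c_1c_2+c_0c_3)^2$. So $\varphi\mapsto\kappa$ is a bijection onto the binary cubic forms with three distinct zeros. Conjugating $\varphi$ by $A$ replaces $\kappa$ by $\det(A)\,\kappa\circ A^{-1}$, and a scalar $\mu$ multiplies $\kappa$ by $\mu^{-1}$. The orbits therefore correspond to the $\PGL(2,q)$-orbits on $F$-stable sets of three points of $\PG(1,k)$. There are three of these, according as the number of rational points is $3$, $1$ or $0$, with stabilisers of orders $6$, $2$ and $3$. They give $\cM_4$, $\cM_5$ and $\cM_6$.

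\smallskip
\textbf{(ii)} Otherwise $U$ contains a unique square up to scalars, and we may take $U=\pt{x^2,y^2+xy}$. Then $\cN=\pt{x^2+zl,\,y^2+xy+zm,\,z^2}$ with $l,m\in B_1$, and $d=1$ says that $l\ne0$. An elation fixes $l$ and adds $\beta x+\alpha y$ to $m$. So the elations act freely, and their orbits are indexed by $l=ax+by$. The stabiliser of $U$ in $\GL(2,q)$ consists of the $q(q-1)$ substitutions $x\mapsto\mu x$, $y\mapsto\mu(y+\gamma x)$, which act by $(a,b)\mapsto\mu^{-1}(a+b\gamma,b)$. There are two orbits, $b=0$ and $b\ne0$, with stabilisers of orders $q$ and $1$. They give $\cM_7$ and $\cM_8$.
\end{proof}

\section{Regular nets and their Cayleyans}\label{sec:cayleyan}

In this section we work over $k$ and omit the bars. The points of the dual plane are the non-zero linear forms up to scalars. For a net $\cN$ and $\ell\in S_1$, consider the linear map between three-dimensional spaces
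\[
\mu_\ell:S_1\to S_2/\cN,\qquad m\mapsto\ell m .
\]
Its determinant $\Gamma_\cN(\ell)$ is a cubic form in $\ell$, defined up to a scalar and possibly zero. The \emph{Cayleyan} $C_\cN$ is the zero locus of $\Gamma_\cN$ in the dual plane. We call a zero of $\Gamma_\cN$ \emph{simple} if the differential of $\Gamma_\cN$ does not vanish there.

\begin{lemma}\label{lem:simple}
Suppose that $\cN$ has no base point, and let $\ell\in C_\cN$. Then $\ker\mu_\ell=\pt m$ is one-dimensional, and $\ell$ is a simple zero of $\Gamma_\cN$ if and only if $\pt m\ne\pt\ell$.
\end{lemma}

\begin{proof}
If the kernel had dimension at least two, then the restriction of $\cN$ to the line $\ell=0$ would have dimension at most one, and there would be a base point. So $\mu_\ell$ has rank two, and its adjugate has image $\pt m$ and kernel $\operatorname{im}\mu_\ell$. The derivative of $\Gamma_\cN$ at $\ell$ in the direction $\ell'$ is $\operatorname{tr}(\operatorname{adj}(\mu_\ell)\mu_{\ell'})$, which vanishes if and only if $\mu_{\ell'}(m)\in\operatorname{im}\mu_\ell$. Hence $\ell$ fails to be simple if and only if
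\[
mS_1\subset\ell S_1+\cN .
\]
This inclusion holds if $\pt m=\pt\ell$. If $\pt m\ne\pt\ell$, then $\ell S_1+mS_1$ and $\ell S_1+\cN$ both have dimension five. The inclusion would force $\cN\subset\ell S_1+mS_1$, making $\ell=m=0$ a base point.
\end{proof}

\begin{lemma}\label{lem:smooth}
A net $\cN$ is regular if and only if $\Gamma_\cN$ defines a non-singular cubic curve.
\end{lemma}

\begin{proof}
Suppose that $\cN$ has a base point $P$. For every $\ell$ vanishing at $P$, the image of $\mu_\ell$ consists of classes of forms vanishing at $P$, so $\mu_\ell$ is not onto. Thus $C_\cN$ contains a line. If $\cN$ has no base point, then by Lemma~\ref{lem:simple} the zeros that are not simple are precisely the $\ell$ with $\ell^2\in\cN$.
\end{proof}

For a regular net, define $\sigma_\cN:C_\cN\to C_\cN$ by $\sigma_\cN(\ell)=\ker\mu_\ell$. This is a morphism, being given locally by a column of $\operatorname{adj}(\mu_\ell)$. It exchanges the two lines of each singular conic of the net, so it is an involution without fixed points.

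\begin{prop}\label{prop:cayleyan}
The map $\cN\mapsto(C_\cN,\sigma_\cN)$ is a bijection from the regular nets over $k$ to the pairs $(C,\sigma)$, where $C$ is a non-singular cubic in the dual plane and $\sigma$ is a fixed-point-free involution of $C$. The inverse map takes $(C,\sigma)$ to the span of the products $\ell\,\sigma(\ell)$ with $\ell\in C$.
\end{prop}

\begin{proof}
Given $(C,\sigma)$, let $U\subset S_2$ be this span. At most three of the lines $\ell\in C$ pass through any given point, so $U$ has no base point. Any two conics meet, and therefore $\dim U\ge3$.

Consider the morphism $C\to\PG(S_2)$, $\ell\mapsto\ell\,\sigma(\ell)$. It pulls $\mathcal O(1)$ back to $\mathcal O_C(1)\otimes\sigma^*\mathcal O_C(1)$, which has degree $6$. It factors through the curve $C/\pt\sigma$, which has genus one because $C\to C/\pt\sigma$ is an unramified double cover. The pull-back of $\mathcal O(1)$ to $C/\pt\sigma$ has degree $3$, so by Riemann--Roch its space of sections has dimension $3$. The dual of $U$ embeds in this space. Hence $\dim U=3$.

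So $U$ is a net without base points, and $\Gamma_U$ vanishes on $C$. By Lemma~\ref{lem:simple}, the points of $C$ are simple zeros, so $\Gamma_U\ne0$ and $\Gamma_U$ is an equation of $C$. By Lemma~\ref{lem:smooth} the net $U$ is regular, and clearly $\sigma_U=\sigma$. Finally, if $(C,\sigma)=(C_\cN,\sigma_\cN)$, then $U\subset\cN$, and so $U=\cN$.
\end{proof}

The bijection commutes with projectivities and with $F$. Consequently, the $G$-orbits of regular nets over $\bF_q$ correspond to the $G$-orbits of rational pairs $(C,\sigma)$, and corresponding objects have the same stabiliser. By an \emph{inflexion} of a regular net we mean an inflexion of its Cayleyan.

\section{Regular nets with a rational inflexion}\label{sec:flex}

\begin{prop}\label{prop:flex}
The nets $\cW(a,b)$ of Table~\ref{table:regular} represent each orbit of regular nets with a rational inflexion exactly once, and their stabilisers have the stated orders. The number of these orbits is $2q-1+\chi(q)$ for $q$ odd, and $2q-2$ for $q$ even.
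\end{prop}

\begin{proof}
Let $(C,\sigma)$ be a rational pair and $O$ a rational inflexion of $C$. Then $E=(C,O)$ is an elliptic curve over $\bF_q$, and by (E3) the involution $\sigma$ is translation by a rational point $T$ of order two. The translations by $E(\bF_q)[3]$ commute with $\sigma$, are induced by elements of $G$, and permute the rational inflexions regularly. So the isomorphism class of $(E,T)$ does not depend on $O$. By (E2), this class determines the orbit of $(C,\sigma)$, and the stabiliser is
\[
E(\bF_q)[3]\rtimes\operatorname{Aut}_{\bF_q}(E,T).
\]
Every pair $(E,T)$ occurs, through its Weierstrass model. By (E4) and (E5), the isomorphism classes are represented exactly once by the pairs $(E_{a,b},(0,0))$ satisfying $(*)$ or $(**)$, and the automorphism group has order $w$ or $2$, respectively. There are $2(q-2)+\gcd(4,q-1)=2q-1+\chi(q)$ such pairs for $q$ odd, and $2(q-1)$ for $q$ even.

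It remains to compute the net. Embed $E_{a,b}$ in the dual plane by $(X,Y)\mapsto Xx+Yy+z$. For $X\ne0$ put $\lambda=Y/X$. The sum of $(X,Y)$ and $(0,0)$ is
\[
(X',Y')=\bigl(b/X,\,-(\lambda+e)b/X\bigr),
\]
and dividing \eqref{eq:E} by $X^2$ gives $X+X'=\lambda^2+e\lambda-a$. Therefore
\begin{multline*}
(Xx+Yy+z)(X'x+Y'y+z)\\
=(z^2-axz+bx^2-ebxy)+(\lambda^2+e\lambda)(xz-by^2)+(Y+Y')\,yz .
\end{multline*}
So $\ell\,\sigma(\ell)$ lies in $\overline{\cW(a,b)}$ for all but finitely many $\ell\in C$, and hence for all. By Proposition~\ref{prop:cayleyan}, the net is $\cW(a,b)$.
\end{proof}

\section{Regular nets without a rational inflexion}\label{sec:noflex}

We show that each remaining orbit is determined by a single element of $\bF_q$, which is read off from a distinguished triangle.

\begin{definition}
Let $Y_0,Y_1,Y_2$ be a basis of $\overline S_1$. The triangle $Y_0Y_1Y_2=0$ is a \emph{Hesse triangle} of the net $\cN$ if
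\begin{equation}\label{eq:hessenet}
\overline\cN=\pt{Y_0^2-\tau_0Y_1Y_2,\ Y_1^2-\tau_1Y_2Y_0,\ Y_2^2-\tau_2Y_0Y_1}
\end{equation}
for some $\tau_i\in k$. The \emph{parameter} of the triangle is $n=\tau_0\tau_1\tau_2$.
\end{definition}

The substitution $Y_i\mapsto\lambda_iY_i$ has the effect
\begin{equation}\label{eq:scale}
\tau_i\mapsto\tau_i\,\lambda_0\lambda_1\lambda_2/\lambda_i^3 .
\end{equation}
So the parameter does not depend on the scaling or the order of the $Y_i$.

\begin{lemma}\label{lem:hessenet}
The net \eqref{eq:hessenet} is regular if and only if $n\notin\{0,1,-8\}$. A triangle $Y_0Y_1Y_2=0$ is a Hesse triangle of a regular net $\cN$ if and only if $C_\cN$ is in Hesse form with respect to the dual triangle $u_0u_1u_2=0$, where $\ell=\sum u_iY_i$.
\end{lemma}

\begin{proof}
For the net \eqref{eq:hessenet}, use the basis $Y_1Y_2,Y_2Y_0,Y_0Y_1$ of $\overline S_2/\overline\cN$. Then
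\begin{equation}\label{eq:gamma}
\Gamma_\cN=\det\begin{bmatrix}\tau_0u_0&u_2&u_1\\u_2&\tau_1u_1&u_0\\u_1&u_0&\tau_2u_2\end{bmatrix}
=(n+2)u_0u_1u_2-\tau_0u_0^3-\tau_1u_1^3-\tau_2u_2^3 .
\end{equation}
This is in Hesse form. It is non-singular if and only if
\[
n\bigl((n+2)^3-27n\bigr)=n(n-1)^2(n+8)\neq0 ,
\]
so the first assertion follows from Lemma~\ref{lem:smooth}.

Conversely, let $\cN$ be regular, with Cayleyan $C$ given by \eqref{eq:hesse}, and put $a=a_0a_1a_2$. By \eqref{eq:gamma}, each non-zero root $\lambda$ of
\[
a\lambda^3+b\lambda+2=0
\]
yields a net of the form \eqref{eq:hessenet} with Cayleyan $C$, namely the one with $\tau_i=\lambda a_i$. Distinct roots yield distinct nets. If $p$ is odd, the discriminant $-4a(b^3+27a)$ is non-zero, so we obtain three nets. If $p=2$, then $b\ne0$: otherwise $C$ would have an automorphism of order $3$ with a fixed point, contrary to (E5). So in this case we obtain one net. By (E3) and Proposition~\ref{prop:cayleyan}, there are no other nets with Cayleyan $C$, and $\cN$ is among those found.
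\end{proof}

\begin{lemma}\label{lem:dichotomy}
A regular net $\cN$ has no rational inflexion if and only if it has a cyclic Hesse triangle. In that case its stabiliser $G_\cN$ preserves every Hesse triangle, and one of the following holds:
\begin{itemize}
\item[(i)] exactly one Hesse triangle is cyclic, none is split, and $|G_\cN|=3$;
\item[(ii)] three Hesse triangles are cyclic, exactly one is split, and $|G_\cN|=9$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hessenet}, the Hesse triangles are dual to the triangles of Lemma~\ref{lem:triangles}. A triangle is cyclic or split precisely when its dual is.

If $p=3$, there is no rational inflexion exactly when there are three inflexions and $F$ permutes them cyclically, that is, when there is a cyclic Hesse triangle. This is then the only Hesse triangle, and all three translations by $3$-torsion points commute with $F$.

If $p\ne3$, then $F$ acts on the affine plane of inflexions as a map $v\mapsto Av+v_0$. It has no fixed point if and only if $v_0\notin\operatorname{im}(A-1)$, that is, if and only if there is a linear functional $\psi$ on $\bF_3^2$ with
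\[
\psi A=\psi,\qquad\psi(v_0)=1 .
\]
These functionals correspond bijectively, through their level sets, to the parallel classes whose lines are permuted cyclically. This proves the first assertion. Similarly, the classes fixed line by line come from the non-zero $\psi$ with $\psi A=\psi$ and $\psi(v_0)=0$. Suppose that there is no fixed point. If $A-1$ has rank one, then there is one cyclic triangle and no split triangle, and three translations of the affine plane commute with $F$. Otherwise $A=1$. Then there are three cyclic triangles and one split triangle, and all nine translations commute with $F$.

The translations by $3$-torsion points that commute with $F$ lie in $G_\cN$ by (E2), and they preserve every Hesse triangle. We claim that $G_\cN$ has no other elements. Over $k$, choose an inflexion as origin, so that $(C_\cN,\sigma_\cN)$ gives a pair $(E,T)$. An element $g\in G_\cN$ acts as $v\mapsto\alpha(v)+v_1$, with $\alpha\in\operatorname{Aut}(E,T)$ and $v_1\in E[3]$. If $\alpha\ne1$, then by Section~\ref{ss:cubics} some power of $g$ has the form $v\mapsto-v+v_2$ with $v_2\in E[3]$. This map is defined over $\bF_q$ and fixes exactly one inflexion. That inflexion is then rational, a contradiction.
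\end{proof}

Recall that $n\in\bF_q^*$ is called special if $q\equiv1\pmod3$ and $n$ is a cube in $\bF_q$.

\begin{lemma}\label{lem:cyclic}
The parameter of a cyclic Hesse triangle lies in $\bF_q$. Let $n\in\bF_q\setminus\{0,1,-8\}$, and consider the nets having a cyclic Hesse triangle with parameter $n$. If $n$ is not special, they form a single orbit and satisfy Lemma~\ref{lem:dichotomy}(i). If $n$ is special, they satisfy Lemma~\ref{lem:dichotomy}(ii).
\end{lemma}

\begin{proof}
We may take the triangle to be $\Delta:X_0X_1X_2=0$. The rational nets with Hesse triangle $\Delta$ are the distinct nets
\[
\cT(\tau)=\pt{X_i^2-\tau^{q^i}X_{i+1}X_{i+2}:i=0,1,2},\qquad\tau\in\bF_{q^3},
\]
and the parameter is the norm of $\tau$. The elements of norm $n$ form a coset of the cyclic group $R$ of elements of norm one, which has order $q^2+q+1$.

The stabiliser $G_\Delta$ has order $3|R|$. By \eqref{eq:scale}, its action on this coset is generated by $\tau\mapsto\tau^q$ and the maps $\tau\mapsto\tau\lambda^{(q-1)(q+2)}$ with $\lambda\in\bF_{q^3}^*$. The multipliers form the subgroup $R^{q+2}$, whose index in $R$ is $\gcd(q+2,q^2+q+1)=\gcd(3,q-1)$. So $G_\Delta$ is transitive on the coset if $q\not\equiv1\pmod3$.

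Let $q\equiv1\pmod3$, so that $R^{q+2}=R^3$. Then $\tau^{q-1}\in R^3$ if and only if
\[
1=\tau^{(q-1)(q^2+q+1)/3}=n^{(q-1)/3},
\]
that is, if and only if $n$ is special. If $n$ is not special, then $\tau,\tau^q,\tau^{q^2}$ lie in three different cosets of $R^3$, and $G_\Delta$ is again transitive. If $n$ is special, the orbits are the three cosets of $R^3$.

Thus the stabiliser of $\cT(\tau)$ in $G_\Delta$ has order $9$ if $n$ is special, and order $3$ otherwise. By Lemma~\ref{lem:dichotomy} it is the full stabiliser in $G$, and its order decides between (i) and (ii).
\end{proof}

\begin{prop}\label{prop:noflex}
The nets $\cH(n)$, $n\in\bF_q\setminus\{0,1,-8\}$, represent each orbit of regular nets without a rational inflexion exactly once, and their stabilisers have the orders given in Table~\ref{table:regular}. The number of these orbits is $q-3$ if $p\ge5$, and $q-2$ if $p\in\{2,3\}$.
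\end{prop}

\begin{proof}
For such a net $\cN$, let $n(\cN)$ be the parameter of the unique cyclic Hesse triangle in case (i) of Lemma~\ref{lem:dichotomy}, and the parameter of the unique split Hesse triangle in case (ii). This is an invariant of the orbit, and it lies in $\bF_q\setminus\{0,1,-8\}$. By Lemma~\ref{lem:cyclic}, it gives a bijection between the orbits in case (i) and the non-special values, and these orbits are represented by the corresponding nets $\cH(n)$.

By the same lemma, case (ii) can only occur if $q\equiv1\pmod3$, which we now assume. A regular net with a split Hesse triangle is equivalent to
\[
\pt{x^2-\tau_0yz,\ y^2-\tau_1xz,\ z^2-\tau_2xy},\qquad\tau_i\in\bF_q^* .
\]
By \eqref{eq:gamma} and Lemma~\ref{lem:triangles}, its inflexions are the points with $u_i=0$ and $\tau_{i+1}u_{i+1}^3+\tau_{i+2}u_{i+2}^3=0$ for some $i$. None of them is rational if and only if $\tau_0,\tau_1,\tau_2$ lie in three different cosets of the group of cubes in $\bF_q^*$. So the nets satisfying this condition represent precisely the orbits in case (ii). After permuting the variables, we may assume that $\tau_i\varepsilon^{-i}$ is a cube for $i=0,1,2$. In particular, $n=\tau_0\tau_1\tau_2$ is special. Every special $n\notin\{1,-8\}$ arises, from the triple $(1,\varepsilon,\varepsilon^{-1}n)$ that defines $\cH(n)$.

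Suppose that two such triples $(\tau_i)$ and $(\tau_i')$ have the same product. Then $\tau_i/\tau_i'=\lambda_i^3$, with $\lambda_i\in\bF_q^*$ and $(\lambda_0\lambda_1\lambda_2)^3=1$. Multiplying $\lambda_0$ by a cube root of unity, we may assume that $\lambda_0\lambda_1\lambda_2=1$. By \eqref{eq:scale}, the two nets are equivalent. Hence $n(\cN)$ gives a bijection between the orbits in case (ii) and the special values.

Finally, $\{0,1,-8\}$ has three elements if $p\ge5$, and two otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Every net is covered by exactly one of Propositions~\ref{prop:rational}, \ref{prop:nonrational}, \ref{prop:repeated}, \ref{prop:flex} and~\ref{prop:noflex}. The numbers of orbits are as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $p=2$ & $p=3$ & $p\ge5$\\
\midrule
A rational base point & $15$ & $15$ & $15$\\
Base points, none rational & $3$ & $3$ & $3$\\
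A repeated line, no base point & $8$ & $7$ & $8$\\
Regular, a rational inflexion & $2q-2$ & $2q-1+\chi(q)$ & $2q-1+\chi(q)$\\
Regular, no rational inflexion & $q-2$ & $q-2$ & $q-3$\\
\bottomrule
\end{tabular}
\end{center}
Each column has sum $3q+22+\chi(q)$.
\end{proof}

\begin{remark}
The orders of the stabilisers allow a numerical check. For $q=2$, the $28$ orbits contain $805+78+344+168=1395$ planes, where the summands come from the first three rows above and from the regular nets. For $q=3$, the $30$ orbits contain $12883+1314+8451+11232=33880$ planes. These are the numbers of planes of $\PG(5,2)$ and $\PG(5,3)$.
\end{remark}

\section{Wilson's division by rank, and nets up to collineations}\label{sec:final}

Wilson~\cite{Wilson} arranged the nets in odd characteristic by rank. He obtained eleven canonical types of rank one, six of rank two and two of rank three, and left some of the equivalences between them undecided. The types of rank one are compared with the actual orbits in \cite[Section~9]{LPS}. We can now count the orbits of each rank.

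\begin{proof}[Proof of Corollary~\ref{maincor}]
The total is given by Theorem~\ref{mainthm}. For $q$ odd, the map $\perp$ matches the nets of rank one with the nets having a rational base point, so there are $15$ orbits. For $q$ even, inspection of the tables shows that the nets of rank one are $\cM_1,\dots,\cM_8$ and the ten nets $\cN_i$ with $i\in\{1,3,4,7,8,9,10,11,15,17\}$.

Every net in the tables other than $\cN_{18}$, $\cN_{18}^*$ and the nets $\cH(n)$ has a singular rational conic among its listed generators. The Cayleyan of $\cH(n)$ has a rational point $\ell$ by the Hasse--Weil bound, and $\ell\,\sigma(\ell)$ is a singular rational conic of the net. The non-zero forms in $\cN_{18}$ and, for $q$ odd, in $\cN_{18}^*$ are $\sum u^{q^i}X_{i+1}X_{i+2}$ and $\sum u^{q^i}X_i^2$ respectively, with $u\in\bF_{q^3}^*$. These are all non-singular. So there are two orbits of rank three for $q$ odd, and one for $q$ even. All remaining orbits have rank two.
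\end{proof}

The counts in rank one agree with \cite{LPS} and \cite{AL2}. Rank two is the only rank in which the number of orbits grows with $q$. We finish by allowing field automorphisms as well as projectivities.

\begin{cor}
Let $q=p^m$. The number of orbits of $\mathrm{P\Gamma L}(3,q)$ on nets of conics in $\PG(2,q)$ is
\[
\frac1m\sum_{d\mid m}\phi(m/d)\,\bigl(3p^d+22+\chi(p^d)\bigr),
\]
where $\phi$ is Euler's function.
\end{cor}

\begin{proof}
Let $\rho$ be an automorphism of $\bF_q$ with fixed field $\bF_{q_0}$. We count the $G$-orbits fixed by $\rho$. Each non-regular orbit was characterised by conditions that $\rho$ preserves: dimensions, incidences, factorisation types, and whether an element is zero, a square or a cube. Also, $\rho$ commutes with $\perp$. So all non-regular orbits are fixed.

We have $n(\cN^\rho)=n(\cN)^\rho$, so the orbit of $\cH(n)$ is fixed if and only if $n\in\bF_{q_0}$. For $q$ even, the orbit of $\cW(a,b)$ is determined by $b$ and the absolute trace of $a$, so $2(q_0-1)$ of these orbits are fixed. For $q$ odd and $a\ne0$, it is determined by $b/a^2$ and the square class of $a$, so $2(q_0-2)$ are fixed. For $q$ odd and $a=0$, it is determined by $b$ modulo fourth powers, so $\gcd(4,q_0-1)$ are fixed.

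In each family, the number of fixed orbits equals the number of orbits over $\bF_{q_0}$. So $\rho$ fixes $3q_0+22+\chi(q_0)$ orbits, and the result follows from Burnside's lemma.
\end{proof}

\end{document}
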